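\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{An obstruction of infinite depth \\ to affability for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated, torsion-free solvable group $G$ with the
following property. If a free action of $G$ on the Cantor set is orbit
equivalent to an AF-equivalence relation, or to a minimal $\Z$-action, then the
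orbit cocycle of some generator is discontinuous to infinite order: it is not
continuous on the layers of any finite chain of closed sets. The reason is
geometric. Among any $N$ partitions of the Cayley graph of $G$ into sets of
bounded diameter, at least a constant times $N^{1/2-\varepsilon}$ cut a common
edge. Hence the partitions with boundedly overlapping boundaries that are
available for $\Z^d$ and for polycyclic groups do not exist for solvable groups
in general. We do not decide the conjecture that every free minimal action of an
amenable group is affable, see Remark \ref{open}.
\end{abstract}

\section{Introduction}

We first fix the terminology, for which \cite{GPS2} and \cite{GMPS2} are general
references. The spaces $X$ and $X'$ below are non-empty, compact and metrizable,
and all groups are countable. An \'etale equivalence relation $R$ on $X$ carries
a locally compact, second countable Hausdorff topology which is finer than the
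one inherited from $X\times X$. The two topologies therefore agree on every
compact subset of $R$. We call $R$ an \emph{AF-equivalence relation} if $X$ is
zero-dimensional and $R$ is the union of an increasing sequence of compact open
subequivalence relations $R_n$. Each $R_n$ is then closed in $X\times X$, and
its classes have bounded cardinality \cite[Proposition 3.2]{GPS2}. If a group
$G$ acts freely on $X$, its orbit relation $R_G$ is \'etale in the topology that
it receives from $X\times G$.

\begin{df}[Orbit embedding and orbit cocycle]
Let $G$ act freely on $X$ and let $R'$ be an \'etale equivalence relation on
$X'$. An \emph{orbit embedding} into $R'$ is an injective continuous map
$h:X\to X'$ with $(h\times h)(R_G)\subset R'$. Its \emph{orbit cocycle} at
$g\in G$ is the map
\[ c_g:X\to R',\qquad c_g(x)=(h(x),h(gx)). \]
If $h$ is onto and $(h\times h)(R_G)=R'$, then $h$ is an \emph{orbit
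equivalence}. The action is \emph{affable} if it is orbit equivalent to an
AF-equivalence relation.
\end{df}

Minimal actions of $\Z$, and more generally of $\Z^d$, on the Cantor set are
affable \cite{GPS1,GMPS1,GMPS3}. The proof for $\Z^d$ builds an AF-subrelation
from nested tessellations and then restores the boundary by $d$ applications of
the absorption theorem of \cite{GMPS2}, in the form given in \cite{M}. The main
open problem of the subject is the conjecture, going back to Giordano, Putnam
and Skau, that every free minimal action of an amenable group on the Cantor set
is affable. One ingredient, the comparison of clopen sets by invariant measures,
is now available for all amenable groups \cite{GL}.

The Borel counterpart of the conjecture is Weiss's question on hyperfiniteness.
It has a positive answer for abelian groups \cite{GJ}, for locally nilpotent
groups \cite{SS} and for polycyclic groups \cite{CJMST}; see \cite{GMRS} for
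recent progress. For finitely generated groups in these classes the proofs rest
on a sequence of partitions of the orbits into finite sets whose boundaries have
bounded overlap.

In all of these arguments, then, the boundary is dealt with in finitely many
layers. The following notion counts such layers for an arbitrary orbit
embedding, however it was obtained.

\begin{df}[Depth]
Let $h$ be an orbit embedding and let $g\in G$. Put $D_g^0=X$, and let
$D_g^{i+1}$ be the set of points of $D_g^i$ at which the restriction of $c_g$ to
$D_g^i$ is discontinuous, $R'$ having its \'etale topology. The \emph{depth} of
$h$ at $g$ is
\[ \sup\{i\geq0\mid D_g^i\neq\emptyset\}\in\{0,1,2,\dots,\infty\}. \]
\end{df}

\begin{rem}
Depth zero means that $c_g$ is continuous. The strong orbit equivalences of
\cite{GPS1}, whose cocycles have at most one point of discontinuity, have depth
at most one. In general the sets $D_g^i$ are closed (Lemma \ref{closed}), and by
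the Baire category theorem each is nowhere dense in the preceding one. They are
modelled on the derived sets that define the oscillation rank of a function of
Baire class one \cite{KL}.
\end{rem}

Our main result, Theorem \ref{main}, provides a finitely generated solvable
group for which the depth is infinite at some generator. This holds for
\emph{every} free action, and for \emph{every} orbit embedding into an
AF-equivalence relation or a minimal $\Z$-action. So for this group the
conjecture is either false, or true only by way of orbit equivalences of
infinite depth. The theorem falls short of deciding between the two.

Section 2 shows that finite depth yields partitions of the group whose
boundaries have bounded overlap. Section 3, the core of the paper, proves a
covering theorem for $\Z^N$ which uses only polynomially many steps. Section 4
places all of these lattices in the centre of one group.

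Several of the tools are borrowed. The topological step is the usual proof of
Lebesgue's covering theorem. The rotation of Gaussian vectors is due to Maurey
and Pisier \cite{P}, and the factor $\sqrt N$ is the one familiar from the
`spherical cubes' of \cite{KORW}. Choosing generators at random and controlling
them by a matrix inequality follows \cite{AR,LR}. The group is an instance of a
construction of P.~Hall \cite{H}.

\section{Depth and overlapping boundaries}

\begin{lem}\label{closed}
Let $h$ be an orbit embedding into $R'$, let $g\in G$ and let $D\subset X$ be
closed. Then $c_g|_D$ is continuous at $x\in D$ if and only if it maps a
neighbourhood of $x$ in $D$ into a compact subset of $R'$. In particular, the
sets $D_g^i$ are closed.
\end{lem}
\begin{proof}
Necessity follows from the local compactness of $R'$. For sufficiency, note that
$c_g$ is continuous as a map into $X'\times X'$, and that a compact subset of
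$R'$ has the relative topology from $X'\times X'$. The condition is open in $x$,
which gives the last assertion.
\end{proof}

From now on $G$ has a finite generating set $S$. Its Cayley graph has the edges
$\{g,sg\}$, with $g\in G$ and $s\in S$, and $G$ is given the path metric of this
graph. A partition of a metric space is \emph{bounded} if its members have
uniformly bounded diameters. A partition \emph{cuts} a pair of points if they
lie in different members.

\begin{df}[Overlap function]
For $N\geq1$, let $m_S(N)$ be the least $m$ for which there are bounded
partitions $\mathcal{P}_1,\dots,\mathcal{P}_N$ of $G$ such that no edge of the
Cayley graph is cut by more than $m$ of them.
\end{df}

The bounds on the diameters are arbitrary, and no invariance or measurability is
required. A change of generating set alters $m_S$ by at most a constant factor.

\begin{ex}\label{wreath}
For $\Z^d$ with its standard generators, $m_S(N)=1$. To obtain $\mathcal{P}_j$,
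delete the edges along which a coordinate passes from a value congruent to $j$
modulo $N$ to the next value, and take connected components. The same recipe,
applied to the position of the lamplighter and to the values of the lamps, gives
$m_S(N)=1$ for $\Z\wr\Z$ and for $\Z^2\wr\Z^k$. These groups contain $\Z^d$ for
every $d$. So infinite asymptotic dimension does not by itself make $m_S$
unbounded.
\end{ex}

Suppose that $G$ acts freely on $X$, and put $E=X\times S$. We regard
$(x,s)\in E$ as an edge joining $x$ to $sx$. A set $F\subset E$ is called
\emph{small} if the connected components of the graph with vertex set $X$ and
edge set $F$ have bounded cardinality.

\begin{lem}\label{thicken}
Every closed small subset $F$ of $E$ has a small open neighbourhood.
\end{lem}
\begin{proof}
Suppose that the components of $F$ have at most $b$ points, and that no open
neighbourhood of $F$ is small. Then for every $j$ the $1/j$-neighbourhood of $F$
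contains the edges of a tree with $b+1$ vertices. By freeness this tree has the
form $T_jx_j$, where $x_j\in X$ and $T_j$ is a subtree of the Cayley graph
containing the identity, with edges labelled by $S$. There are only finitely
many such $T_j$. After passing to a subsequence, we have $T_j=T$ for all $j$ and
$x_j\to x$. All edges of $Tx$ lie in $F$, and $Tx$ has $b+1$ distinct vertices
because the action is free. This is a contradiction.
\end{proof}

\begin{lem}\label{strata}
Let $\ell:E\to\N$ be a function such that $\{\ell\leq n\}$ is closed and small
for every $n$. Let
\[ E=E_0\supset E_1\supset\dots\supset E_{q+1}=\emptyset \]
be closed sets such that the restriction of $\ell$ to each
$E_i\setminus E_{i+1}$ is locally bounded. Then $m_S(N)\leq q$ for all $N$.
\end{lem}
\begin{proof}
We construct closed sets $B_1,B_2,\dots\subset E$ with small complements so that
the following holds for $0\leq r\leq q+1$:
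\[ B_{j_1}\cap\dots\cap B_{j_r}\cap E_{q+1-r}=\emptyset
\quad\text{whenever }j_1<\dots<j_r. \tag{$*$} \]
The empty intersection is $E$, so the case $r=0$ is true by hypothesis.

Suppose that $B_1,\dots,B_j$ have been chosen, and let $C$ be an intersection of
$r\leq q$ of them. By ($*$), the set $C\cap E_{q-r}$ is a compact subset of
$E_{q-r}\setminus E_{q+1-r}$, so $\ell$ is bounded on it. Choose $n$ larger than
these finitely many bounds. By Lemma \ref{thicken} the set $\{\ell\leq n\}$ has
a small open neighbourhood, and we let $B_{j+1}$ be its complement. Then
$C\cap B_{j+1}\cap E_{q-r}=\emptyset$ for every such $C$. This completes the
induction.

The case $r=q+1$ of ($*$) says that no edge lies in more than $q$ of the sets
$B_j$. Fix $x_0\in X$ and identify $G$ with its orbit by $g\mapsto gx_0$. The
components of the graph with edge set $E\setminus B_j$ give a bounded partition
$\mathcal{P}_j$ of $G$, and every edge cut by $\mathcal{P}_j$ lies in $B_j$.
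\end{proof}

\begin{prop}\label{overlap}
Let $G$ act freely on $X$, and let $h$ be an orbit embedding into $R'$ which has
depth at most $m$ at every $s\in S$.
\begin{enumerate}
\item[(i)] If $R'$ is an AF-equivalence relation, then $m_S(N)\leq m$ for all
$N$.
\item[(ii)] If $R'$ is the orbit relation of a minimal homeomorphism $\phi$ of
the Cantor set, then $m_S(N)\leq2m+1$ for all $N$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases we shall write $R'$ as the union of an increasing sequence of
equivalence relations $R'_n$, each closed in $X'\times X'$ and with classes of
bounded cardinality. We then put
\[ \ell(x,s)=\min\{n\mid c_s(x)\in R'_n\}. \]
The set $\{\ell\leq n\}$ is closed because $h$ is continuous, and small because
$h$ is injective.

(i). Take compact open subrelations $R'_n$ with union $R'$, and let
$E_i=\bigcup_{s\in S}D_s^i\times\{s\}$. Then $E_{m+1}=\emptyset$. Every compact
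subset of $R'$ lies in some $R'_n$. By Lemma \ref{closed}, $\ell$ is therefore
locally bounded on $E_i\setminus E_{i+1}$, and Lemma \ref{strata} applies with
$q=m$.

(ii). Fix $y\in X'$ and a decreasing sequence of clopen sets $U_n$ with
intersection $\{y\}$. Let $R'_n$ be generated by the pairs $(z,\phi(z))$ with
$z\notin U_n$ or $z=y$. Every orbit visits $U_n$ with bounded gaps, so the
classes of $R'_n$ have bounded cardinality. Since the generating set is compact,
$R'_n$ is closed. Clearly $R'=\bigcup_nR'_n$.

Write $h(sx)=\phi^{k_s(x)}(h(x))$. The integer $k_s$ is locally constant on
$D_s^i\setminus D_s^{i+1}$. Let $P_s^i$ be the set of those
$x\in D_s^i\setminus D_s^{i+1}$ for which the orbit segment between $h(x)$ and
$h(sx)$ contains both $y$ and $\phi(y)$. A set on which $k_s$ has the constant
value $k$ contains at most $|k|$ points of $P_s^i$. Hence $P_s^i$ is closed and
discrete in $D_s^i\setminus D_s^{i+1}$, and $P_s^i\cup D_s^{i+1}$ is closed in
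$X$.

The restriction of $\ell(\cdot,s)$ to the discrete set $P_s^i$ is trivially
locally bounded. Now let $x$ be a point of $D_s^i\setminus D_s^{i+1}$ outside
$P_s^i$. For some $n$, each of the finitely many steps $(z,\phi(z))$ of its
segment has $z\notin U_n$. The same then holds at all nearby points of $D_s^i$,
so $\ell(\cdot,s)\leq n$ there. Inserting $P_s^i\cup D_s^{i+1}$ between $D_s^i$
and $D_s^{i+1}$, we can apply Lemma \ref{strata} with $q+1=2(m+1)$.
\end{proof}

\section{Cutting a lattice with few generators}

In this section $N$ is a large integer, and we put
\[ K=\lceil\sqrt N\,\rceil,\qquad\alpha=\frac{\pi}{2K}. \]
For $y\in\R^N$, the vector $\lfloor y\rfloor\in\Z^N$ is obtained by taking the
integer part of each coordinate. Let $\xi$ and $\xi'$ be independent centred
Gaussian vectors in $\R^N$ with covariance $N^2I$, and set
\[ \xi_j=\cos(j\alpha)\,\xi+\sin(j\alpha)\,\xi',\qquad j=0,1,\dots,K. \]
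Comparing covariances, we see that each pair $(\xi_j,\xi_{j+1})$ has the same
law as $(\xi_0,\xi_1)$, and as $(\xi_1,\xi_0)$. The end points $\xi_0=\xi$ and
$\xi_K=\xi'$ are independent.

Let $\nu$ be the law of $\lfloor\xi\rfloor$. For $x,u\in\Z^N$, put
\[ \rho(x,u)=\PP\bigl(\lfloor\xi_0\rfloor=x,\ \lfloor\xi_1\rfloor=x+u\bigr). \]
Then $\rho(x,u)=\rho(x+u,-u)$. We call a function $f:\Z^N\to\{0,1\}$
\emph{balanced} if $1/4\leq\nu(\{f=1\})\leq3/4$.

\begin{lem}\label{rotation}
Every balanced function $f$ satisfies
\[ \sum_{x,u}\rho(x,u)\,(f(x)-f(x+u))^2\geq\frac{3}{8K}. \]
\end{lem}
\begin{proof}
By independence, $f(\lfloor\xi_0\rfloor)\neq f(\lfloor\xi_K\rfloor)$ with
probability at least $2\cdot\frac14\cdot\frac34=\frac38$. When this happens,
$f(\lfloor\xi_j\rfloor)\neq f(\lfloor\xi_{j+1}\rfloor)$ for some $j<K$. Each of
these $K$ events has probability equal to the sum in the statement.
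\end{proof}

The next lemma says that under $\rho$ the step $u$ is not far from being
independent of the position $x$. It is here that we need $K\geq\sqrt N$.

\begin{lem}\label{independent}
For large $N$ there are probability measures $\lambda$ and $\kappa$ on $\Z^N$,
both of full support, such that $\kappa(u)=\kappa(-u)$ for all $u$ and
\[ \sum_{x,u}\frac{\rho(x,u)^2}{\lambda(x)\kappa(u)}\leq6. \]
\end{lem}
\begin{proof}
The measure $\rho$ is the $N$-fold product of a measure $\rho_1$ on
$\Z\times\Z$, so we first consider one coordinate. Let $p(t,t')$ be the joint
density of the first coordinates of $\xi_0$ and $\xi_1-\xi_0$, and let $a(t)$
and $b(t')$ be its marginals. This is a Gaussian density, whose correlation
coefficient $r$ satisfies
\[ r^2=\frac{1-\cos\alpha}{2}\leq\frac{\alpha^2}{4}\leq\frac{0.62}{N}. \]
Evaluating a Gaussian integral gives $\iint p^2/(ab)=1/(1-r^2)$.

Let $a^*(t)$ be the maximum of $a$ on the interval
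$[\lfloor t\rfloor,\lfloor t\rfloor+1]$. Since $a$ is even and decreasing on
$[0,\infty)$, we have
\[ Z=\int a^*\leq1+2a(0)\leq1+\frac1N. \]
Consider the probability density $q(t,t')=a^*(t)b(t')/Z$. Under $q$ the three
variables $\lfloor t\rfloor$, $t-\lfloor t\rfloor$ and $t'$ are independent, and
the second is uniform on $[0,1)$. Consequently
\[ x=\lfloor t\rfloor\qquad\text{and}\qquad
u=\lfloor t+t'\rfloor-\lfloor t\rfloor=\lfloor(t-\lfloor t\rfloor)+t'\rfloor \]
are independent. Let $\lambda_1$ and $\kappa_1$ be their laws. Both have full
support. Also $\kappa_1$ is symmetric, because the law of
$(t-\lfloor t\rfloor)+t'$ is symmetric about $1/2$.

Under $p$, the pair $(x,u)$ has law $\rho_1$. The Cauchy--Schwarz inequality on
each level set of $(x,u)$ now gives
\[ \sum_{x,u\in\Z}\frac{\rho_1(x,u)^2}{\lambda_1(x)\kappa_1(u)}
\leq\iint\frac{p^2}{q}\leq Z\iint\frac{p^2}{ab}
\leq\frac{1+1/N}{1-0.62/N}. \]
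Let $\lambda$ and $\kappa$ be the $N$-fold products of $\lambda_1$ and
$\kappa_1$. The $N$th power of the last bound tends to $e^{1.62}<6$.
\end{proof}

We shall use the following matrix version of Hoeffding's inequality.

\begin{thm}[Theorem 1.3 of \cite{T}]\label{hoeffding}
Let $Y_1,\dots,Y_M$ be independent random self-adjoint operators on a Hilbert
space of dimension $n$, with $\EE Y_i=0$ and $\|Y_i\|\leq b$. For $t\geq0$, the
probability that $\sum_iY_i$ has an eigenvalue greater than or equal to $t$ is
at most $n\exp(-t^2/(8Mb^2))$.
\end{thm}

\begin{lem}\label{sparse}
For large $N$ there are a set $V_N\subset\Z^N$ with at most $N^4$ elements and a
finitely supported measure $\omega$ on $\Z^N\times V_N$, of total mass at most
$3$, such that every balanced function $f$ satisfies
\[ \omega(\{(x,v)\mid f(x)\neq f(x+v)\})\geq\frac{1}{8K}. \]
\end{lem}
\begin{proof}
Put $T=200K$ and $\Lambda=[-N^2,N^2]^N\cap\Z^N$. Call a pair $(x,u)$ \emph{good}
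if both $x$ and $x+u$ lie in $\Lambda$ and
\[ \rho(x,u)\leq T\kappa(u)\min\{\lambda(x),\lambda(x+u)\}. \]
By Lemma \ref{independent} and Markov's inequality, the pairs with
$\rho(x,u)>T\kappa(u)\lambda(x)$ have $\rho$-measure at most $6/T$. By the
symmetry of $\rho$ and $\kappa$, the same holds with $\lambda(x+u)$ in place of
$\lambda(x)$. The Gaussian tail estimate gives
$\nu(\Z^N\setminus\Lambda)\leq1/(32K)$ for large $N$. So the pairs that are not
good have $\rho$-measure at most
\begin{equation}\label{bad}
\frac{12}{T}+\frac{1}{16K}\leq\frac{1}{8K}.
\end{equation}

Put $w_u(x)=\rho(x,u)/\kappa(u)$ if $(x,u)$ is good, and $w_u(x)=0$ otherwise.
On the real Hilbert space $\ell^2(\Lambda,\lambda)$ define the quadratic forms
\[ Q_u(f)=\sum_xw_u(x)(f(x)-f(x+u))^2,\qquad Q=\sum_u\kappa(u)Q_u. \]
By the definition of a good pair, $0\leq Q_u(f)\leq4T\|f\|^2$. Lemma
\ref{rotation} and \eqref{bad} show that
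\begin{equation}\label{dense}
Q(f|_\Lambda)\geq\frac{1}{4K}\quad\text{for every balanced }f.
\end{equation}

Let $M=N^4$, and choose $u_1,\dots,u_M$ independently with law $\kappa$. We
identify quadratic forms with self-adjoint operators, and apply Theorem
\ref{hoeffding} to $Y_i=Q-Q_{u_i}$, with $b=4T$ and $t=M/(8K)$. Here
$n=(2N^2+1)^N$, so $\log n=O(N\log N)$. On the other hand, $t^2/(8Mb^2)$ is a
fixed positive multiple of $M/K^4$, and so is of order $N^2$. With probability
tending to one, therefore,
\begin{equation}\label{compare}
\frac1M\sum_{i=1}^MQ_{u_i}(f)\geq Q(f)-\frac{\|f\|^2}{8K}
\quad\text{for all }f\in\ell^2(\Lambda,\lambda).
\end{equation}

Put $V_N=\{u_1,\dots,u_M\}$ and
\[ \omega=\frac1M\sum_{i=1}^M\sum_xw_{u_i}(x)\,\delta_{(x,u_i)}. \]
The expected total mass of $\omega$ is at most $\sum_{x,u}\rho(x,u)=1$. So the
mass is at most $3$ with probability at least $2/3$. For large $N$ we can choose
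the $u_i$ so that this bound and \eqref{compare} both hold. If $f$ is balanced,
then $\|f|_\Lambda\|\leq1$, and the left hand side of \eqref{compare} is the
$\omega$-measure of the set in the statement. The assertion now follows from
\eqref{dense}.
\end{proof}

\begin{prop}\label{lattice}
There is $N_0\geq2$ such that the sets $V_N$, $N\geq N_0$, have the following
property. For any bounded partitions $\mathcal{P}_1,\dots,\mathcal{P}_N$ of
$\Z^N$, there exist $x\in\Z^N$ and $v\in V_N$ such that at least $\sqrt N/25$ of
the partitions cut $\{x,x+v\}$.
\end{prop}
\begin{proof}
Let $D$ bound the diameters, in the supremum norm, of the members of all the
$\mathcal{P}_n$. Put $f_n(x)=1$ if the member of $\mathcal{P}_n$ containing $x$
has a point whose $n$th coordinate is non-negative, and $f_n(x)=0$ otherwise.
Then $f_n$ is constant on the members of $\mathcal{P}_n$. Moreover, $f_n(x)=1$
if $x_n\geq0$, and $f_n(x)=0$ if $x_n<-D$.

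The functions
\[ g_n(y)=\EE f_n(\lfloor y+\xi\rfloor),\qquad y\in\R^N, \]
are continuous. We have $g_n(y)>1/2$ if $y_n=1$, and $g_n(y)<1/2$ if $y_n=-D-1$.
By the Poincar\'e--Miranda theorem \cite{Ku}, applied to the cube $[-D-1,1]^N$,
there is a point $y$ with $g_n(y)=1/2$ for all $n$.

Let $z=\lfloor y\rfloor$. By Pinsker's inequality, the total variation distance
between the laws of $y+\xi$ and $z+\xi$ is at most
$\|y-z\|_2/(2N)\leq1/(2\sqrt N)\leq1/4$. Hence all the functions
$x\mapsto f_n(z+x)$ are balanced. Summing the estimate of Lemma \ref{sparse}
over $n$, we obtain
\[ \int\#\{n\mid f_n(z+x)\neq f_n(z+x+v)\}\,d\omega(x,v)\geq\frac{N}{8K}. \]
Since $\omega$ has mass at most $3$, the integrand is at least $N/(24K)$ at some
point $(x,v)$. For large $N$ this is at least $\sqrt N/25$. Each $n$ counted by
the integrand gives a partition that cuts $\{z+x,z+x+v\}$.
\end{proof}

\section{The main theorem}

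\begin{thm}[The infinite depth theorem]\label{main}
Let $k\geq11$. There is a torsion-free central extension $G$ of $\Z^2\wr\Z^k$,
generated by a set $S$ of $k+2$ elements, with the following properties.
\begin{enumerate}
\item[(i)] For all $N\geq N_0$,
\[ m_S(N)\geq\frac{1}{200k}\,N^{\frac12-\frac5k}. \]
\item[(ii)] Let $G$ act freely on a compact metrizable space. Let $h$ be an
orbit embedding into an AF-equivalence relation, or into the orbit relation of a
minimal homeomorphism of the Cantor set. Then $h$ has infinite depth at some
$s\in S$.
\item[(iii)] For $h$ and $s$ as in (ii), there is no finite chain of closed sets
$X=X_0\supset X_1\supset\dots\supset X_{m+1}=\emptyset$ such that $c_s$ is
continuous on each $X_i\setminus X_{i+1}$.
\end{enumerate}
The group $G$ is solvable, of derived length at most three, and in particular it
is amenable.
\end{thm}
\begin{proof}
The plan is to put all the lattices $\Z^N$ into the centre of $G$, in such a way
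that each vector of $V_N$ has word length at most a constant times $N^{5/k}$.
There is room for this because $V_N$ has only polynomially many elements. The
$\sqrt N/25$ partitions given by Proposition \ref{lattice} must then all cut a
path that is much shorter than $\sqrt N$. Remark \ref{simple} explains why a
more direct argument fails.

Let $A=\bigoplus_{N\geq N_0}\Z^N$. Let $W_N\subset\Z^N$ be the union of $V_N$
and the standard basis. We list the elements of $W_{N_0},W_{N_0+1},\dots$ in
this order. The elements of $W_N$ occur among the first $N^5$ terms, since
\[ \sum_{n=N_0}^N(n^4+n)\leq(N-1)(N^4+N)\leq N^5. \]
We also list the points of $\{0,1,2,\dots\}^k$ in order of increasing supremum
norm, so that the $j$th point has norm at most $j^{1/k}$. Matching the two
lists, and extending by zero, we get a map $F:\Z^k\to A$ with the following
property:
\begin{equation}\label{short}
\text{every }v\in W_N\text{ equals }F(n)\text{ for some }n\in\Z^k
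\text{ with }\|n\|_1\leq kN^{5/k}.
\end{equation}

Let $L$ be the free abelian group with basis $\{e_n\mid n\in\Z^k\}$. Define a
bilinear map $\beta:L\times L\to A$ by $\beta(e_n,e_{n'})=F(n-n')$. Let $H$ be
the set $L\times L\times A$, with the group law
\[ (p,q,a)(p',q',a')=(p+p',\ q+q',\ a+a'+\beta(p,q')). \]
The group $\Z^k$ acts on $L$ by translating the basis, and $\beta$ is invariant
under this action. So $\Z^k$ acts on $H$ by automorphisms which fix $A$
pointwise. We put
\[ G=H\rtimes\Z^k. \]
Then $A$ is central in $G$, and $G/A\cong\Z^2\wr\Z^k$. Both $A$ and $G/A$ are
torsion-free, and hence so is $G$. As $G/A$ is metabelian, $G$ has derived
length at most three.

Let $S$ consist of $\sigma=(e_0,0,0)$, $\tau=(0,e_0,0)$ and the standard
generators $t_1,\dots,t_k$ of $\Z^k$. For $n\in\Z^k$ write
$t^n=t_1^{n_1}\cdots t_k^{n_k}$, and put
$\sigma_n=t^n\sigma t^{-n}=(e_n,0,0)$. The group law gives
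\[ \sigma_n\tau\sigma_n^{-1}\tau^{-1}=(0,0,F(n)). \]
The values of $F$ generate $A$, so $S$ generates $G$. The same identity shows
that $F(n)$ has word length at most $4\|n\|_1+4$. By \eqref{short}, every
$v\in V_N$ has word length at most $8kN^{5/k}$.

We now prove (i). Let $\mathcal{P}_1,\dots,\mathcal{P}_N$ be bounded partitions
of $G$. Their restrictions to the summand $\Z^N$ of $A$ are bounded in the
supremum norm. Indeed, if two points of $\Z^N$ lie in the same member of some
$\mathcal{P}_n$, then their difference lies in a fixed finite ball of $G$. By
Proposition \ref{lattice}, there are $x\in\Z^N$ and $v\in V_N$ such that at
least $\sqrt N/25$ of the partitions cut $\{x,x+v\}$. These two points are
joined in the Cayley graph by a path with at most $8kN^{5/k}$ edges, and each of
those partitions cuts an edge of the path. So some edge is cut by at least
\[ \frac{\sqrt N}{25\cdot8kN^{5/k}}=\frac{1}{200k}\,N^{\frac12-\frac5k} \]
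of them. This proves (i).

Since $k\geq11$, the function $m_S$ is unbounded. If $h$ had finite depth at
each of the finitely many generators, Proposition \ref{overlap} would show that
$m_S$ is bounded. This proves (ii).

Finally, suppose that there is a chain as in (iii). We claim that
$D_s^i\subset X_i$ for $0\leq i\leq m+1$. This is clear for $i=0$. If it holds
for some $i\leq m$, then $D_s^i\setminus X_{i+1}$ is a relatively open subset of
$D_s^i$ on which $c_s$ is continuous. Hence $D_s^{i+1}\subset X_{i+1}$. It
follows that $D_s^{m+1}=\emptyset$, contrary to the choice of $s$.
\end{proof}

\begin{rem}\label{simple}
It is instructive to compare Proposition \ref{lattice} with the simplest
statement of the same kind, in which all steps $v\in\{-1,0,1\}^N$ are allowed.
Extend the functions $f_n$ multilinearly to each unit cube. The
Poincar\'e--Miranda theorem then gives a probability measure on the vertices of
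one cube for which every $f_n$ has mean $1/2$. Two independent samples are
separated, on average, by $N/2$ of the functions. This is a larger number than
$\sqrt N/25$, but it does not help. In a fixed finitely generated group, most of
the $3^N$ steps must have word length at least a constant times $N$, so dividing
by the length of a path leaves only a constant. In Section 3 we give up a factor
$\sqrt N$ in the count in order to reduce the number of steps from $3^N$ to
$N^4$.
\end{rem}

\begin{rem}
The group $G$ has free minimal actions on the Cantor set, as does every
countably infinite group \cite{HM}. Assertions (ii) and (iii) pass, by
restricting the action, to every group containing $G$. Assertion (i) involves no
action at all. It shows that the orbits of a free action of $G$ carry no
sequence of bounded partitions with boundedly overlapping boundaries, whether
clopen, Borel or otherwise. By Example \ref{wreath}, the quotient $G/A$ does
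have bounded overlap function, so this property is not preserved by central
extensions.
\end{rem}

\begin{rem}\label{open}
The sets $D_s^i$ can be continued transfinitely, by taking intersections at
limit ordinals. By the Baire category theorem they become empty at a countable
ordinal, for any orbit embedding. Theorem \ref{main} and compactness show that
this does not happen at or before the first infinite ordinal. To disprove the
conjecture it would suffice to find an amenable group for which the same lower
bound holds at every countable ordinal. We have not been able to do so, and we
do not know whether every free minimal action of the group $G$ above is affable.
\end{rem}

\end{document}
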